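\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem*{theorA}{Theorem~A}
\newtheorem*{corB}{Corollary~B}
\newtheorem*{theorC}{Theorem~C}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbf E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{The dependence on $\varepsilon$ in the nonlinear Dvoretzky theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N(k,\eps)$ be the least $n$ such that every $n$-point metric space has a $k$-point subset
which embeds in Hilbert space with distortion at most $1+\eps$.
The theorem of Bourgain, Figiel and Milman (1986) gives
$N(k,\eps)\leq\exp(Ck\eps^{-1}\log(1/\eps))$.
We show that the true dependence on $1/\eps$ is polynomial: for every $k\geq 4$, up to factors
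depending only on $k$, the number $N(k,\eps)$ lies between $\eps^{-\alpha_k}$ and $\eps^{-k}$,
where $\alpha_k>0$ and $\alpha_k=k/2-O(\sqrt k)$.
Consequently, the largest almost Hilbertian subset guaranteed in an $n$-point metric space has size of order
$\log n/\log(1/\eps)$ whenever $1/n\leq\eps\leq\exp(-\sqrt{\log n\log\log n})$.
We also prove that $N(k,\eps)\leq\exp(Ck/\eps)$ for all $k$ and $\eps$, which removes the logarithm
from the classical bound.
\end{abstract}

\section{Introduction}
\label{s:intro}

Let $\eps\in(0,1/2]$. We call a finite metric space $(S,d)$ {\it $(1+\eps)$--Hilbertian} if there is a map
$f$ from $S$ to a Hilbert space with
$$d(x,y)\leq\|f(x)-f(y)\|\leq(1+\eps)\,d(x,y),\qquad x,y\in S.$$
Denote by $N(k,\eps)$ the least $n$ such that every $n$-point metric space has a
$(1+\eps)$--Hilbertian subset of size $k$, and by $R(n,\eps)$ the largest $k$ with $N(k,\eps)\leq n$.
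Bourgain, Figiel and Milman \cite{BFM} proved that $N(k,\eps)$ is finite, a metric counterpart of
Dvoretzky's theorem \cite{Dvoretzky}. Quantitatively, their result reads
(see also \cite[Section~3]{BLMN2})
\begin{equation}\label{eq:BFM}
N(k,\eps)\leq\exp\Big(\frac{Ck\log(1/\eps)}{\eps}\Big),\qquad\mbox{that is,}\qquad
R(n,\eps)\gtrsim\frac{\eps}{\log(1/\eps)}\log n.
\end{equation}
Here and below $C$ is a universal constant, and the symbols $\lesssim$, $\gtrsim$, $\simeq$ hide universal factors.

The dependence on $n$ in this problem is well understood. Bartal, Linial, Mendel and Naor \cite{BLMN1}
showed that the size of the guaranteed subset is logarithmic in $n$ for every fixed distortion in $(1,2)$,
and is a power of $n$ for every fixed distortion greater than $2$.
Mendel and Naor \cite{MN} found the sharp behavior for large distortion.
At the other end, there are arbitrarily large metric spaces in which no four points embed isometrically
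in Hilbert space \cite{BLMN2}. Hence $N(k,\eps)\to\infty$ as $\eps\to0$ for every $k\geq4$.
As far as we know, the rate of this growth has not been determined,
and the exponential estimate \eqref{eq:BFM} has not been improved.

The same question for normed spaces was open for a long time. The bound of Paouris and Valettas \cite{PV}
on the dimension which forces a $(1+\eps)$--Euclidean subspace of dimension $k$ has exactly the form \eqref{eq:BFM}.
Recently, Klartag and Moshe \cite{KM} replaced it by $(C/\eps)^{k/2+1}$, confirming the conjecture
that the dependence on $1/\eps$ is polynomial. Their proof rests on the Brunn--Minkowski inequality.
Our first result shows, by a different argument, that the dependence is polynomial for metric spaces as well.
It also determines the exponent up to a factor which tends to $2$ as $k\to\infty$.

\begin{theorA}
There is a universal constant $C>0$ such that for all $k\geq4$ and $\eps\in(0,1/2]$,
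$$
e^{-Ck^{3/2}}\,\eps^{-\alpha_k}\leq N(k,\eps)\leq k^{Ck^2}\,\eps^{-k},
\qquad\mbox{where}\quad
\alpha_k:=\max\Big(\frac{k-3}{4},\ \frac{k-1}{2}-\sqrt k\Big).
$$
\end{theorA}

The restriction $k\geq4$ is necessary, since any three points embed isometrically in the plane.
Theorem~A gives the order of $R(n,\eps)$ in a range where \eqref{eq:BFM} carries no information.

\begin{corB}
Let $n$ be large. If $1/n\leq\eps\leq\exp(-\sqrt{\log n\log\log n})$, then
$$R(n,\eps)\simeq\frac{\log n}{\log(1/\eps)}.$$
Moreover, if $\eps=\eps(n)$ satisfies $\sqrt{\log n\log\log n}=o(\log(1/\eps))$ and $\log(1/\eps)=o(\log n)$, then
$$(1-o(1))\frac{\log n}{\log(1/\eps)}\leq R(n,\eps)\leq(2+o(1))\frac{\log n}{\log(1/\eps)}.$$
\end{corB}

Because of the factor $k^{Ck^2}$, Theorem~A does not improve on \eqref{eq:BFM} when $k\geq1/\eps$.
Our second theorem covers that regime too.

\begin{theorC}
There is a universal constant $C>0$ such that $N(k,\eps)\leq e^{Ck/\eps}$ for all $k\geq1$ and $\eps\in(0,1/2]$.
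Equivalently, $R(n,\eps)\gtrsim\eps\log n$.
\end{theorC}

The logarithm in \eqref{eq:BFM} corresponds to the one in the Erd\H{o}s--Szekeres bound $\exp(rk\log r)$
for the $r$-color Ramsey number of a $k$-clique \cite{ES}, with $r\simeq1/\eps$.
According to the recent preprint \cite{Ramsey}, the exponent $rk\log r$ has the correct order.
Thus Theorem~C cannot be obtained from almost equilateral subsets, even for spaces with all distances in $[1,2]$.
We do not know whether Theorem~C is sharp. For fixed $\eps$ and large $n$, the bounds we have are
$\eps\log n\lesssim R(n,\eps)\lesssim\log n$, the upper one coming from \cite{BFM,BLMN1}.
The exact exponent in Theorem~A also remains open.

\bigskip

The subsets produced in \cite{BFM,BLMN1,MN} are close to ultrametrics.
Our upper bounds use the fact that a finite ultrametric lies well inside the set of Hilbertian metrics,
so that some errors much larger than $\eps$ need no correction.
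Qualitatively, this is the strict negative type of ultrametrics; see \cite{Faver,Wolf}.
Lemma~\ref{l:stability} is the quantitative form that we need.
In Theorem~A it allows us to run the Erd\H{o}s--Szekeres argument at precision $1/k$,
and to pay for precision $\eps$ only once for each point that is kept.
In Theorem~C it allows us to glue many small ultrametrics, which we find by dependent random choice \cite{FS}.
For the lower bound we build a large subset of $\R^{k-2}$ with no almost collinear triples,
using strict convexity as in Behrend's construction \cite{Behrend},
and then subtract a constant from all squared distances.

Section~\ref{s:prelim} contains the embedding lemma and the combinatorial tools.
The upper bound in Theorem~A is proved in Section~\ref{s:poly}, Theorem~C in Section~\ref{s:exp},
and the lower bound in Theorem~A in Section~\ref{s:lower}. Corollary~B is deduced in Section~\ref{s:corB}.

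\section{Preliminaries}
\label{s:prelim}

All metric spaces are finite, and logarithms without a base are natural.
We write $|\cdot|$ both for cardinality and for the Euclidean norm.
An {\it ultrametric} is a metric $D$ with $D(x,z)\leq\max(D(x,y),D(y,z))$ for all $x,y,z$.
The square of an ultrametric is again an ultrametric.
The only external result that we use is the following criterion.

\begin{theor}[Schoenberg \cite{Schoenberg}]\label{t:schoenberg}
Let $S$ be a finite set, and let $D:S\times S\to[0,\infty)$ be symmetric and zero on the diagonal.
There is a map $f$ from $S$ to a Hilbert space with $\|f(x)-f(y)\|^2=D(x,y)$ for all $x,y$ if and only if
$$\sum_{x,y\in S}u_xu_yD(x,y)\leq0\qquad\mbox{for all $u\in\R^S$ with }\sum_{x\in S}u_x=0.$$
\end{theor}

A function $D$ with these properties is said to be of {\it negative type}.
If such a function satisfies $\sqrt D\leq d\leq(1+\eps)\sqrt D$ on $S$, then $(S,d)$ is $(1+\eps)$--Hilbertian.

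\subsection{Perturbations of ultrametrics}

Let $D_0$ be an ultrametric on $S$, and let $u\in\R^S$ have zero sum. Put $u(K):=\sum_{x\in K}u_x$.
For $h>0$ the relation $D_0(x,y)\leq h$ is an equivalence; let $\mathcal P_h$ be the set of its classes.
Since $D_0(x,y)=\int_0^\infty(1-\mathbf 1_{\{D_0(x,y)\leq h\}})\,dh$, we have
\begin{equation}\label{eq:layers}
\sum_{x,y\in S}u_xu_yD_0(x,y)=-\int_0^\infty\sum_{K\in\mathcal P_h}u(K)^2\,dh.
\end{equation}
In particular, we recover the well known fact that ultrametrics are of negative type.

\begin{lemma}\label{l:stability}
Let $S$ be the disjoint union of nonempty sets $A_1,\dots,A_Q$, let $\lambda_1\geq\dots\geq\lambda_Q>0$,
and let $\delta\in(0,1]$. Assume that a symmetric function $D$ on $S\times S$ has the following properties.
\begin{itemize}
\item On each $A_i$, the function $D$ is an ultrametric bounded by $(1-\delta)\lambda_i$.
\item There are numbers $\theta_i,\theta_{ij}$ of absolute value at most $\delta/(3Q)$ such that
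$$D(x,y)=(1+\theta_i)\lambda_i+\theta_{ij}\sqrt{\lambda_i\lambda_j},\qquad x\in A_i,\ y\in A_j,\ i<j.$$
\end{itemize}
Then $D$ is of negative type.
\end{lemma}
\begin{proof}
Let $D_0$ be obtained from $D$ by replacing all $\theta_i$ and $\theta_{ij}$ with zero.
Since the $\lambda_i$ are non-increasing, $D_0$ is an ultrametric.
Fix $u\in\R^S$ with zero sum, and put $a_i:=u(A_i)$.
For $(1-\delta)\lambda_i<h<\lambda_i$ we have $A_i\in\mathcal P_h$, so \eqref{eq:layers} gives
$$\sum_{x,y}u_xu_yD_0(x,y)\leq-\delta\sum_i\lambda_ia_i^2.$$
Next, $\sum_{j>i}a_j=-\sum_{j\leq i}a_j$, and $\lambda_i\leq\sqrt{\lambda_i\lambda_j}$ for $j\leq i$. Therefore
\begin{align*}
\sum_{x,y}u_xu_y(D-D_0)(x,y)
&=-2\sum_{j\leq i}\theta_i\lambda_ia_ia_j+2\sum_{i<j}\theta_{ij}\sqrt{\lambda_i\lambda_j}\,a_ia_j\\
&\leq\frac{\delta}{Q}\Big(\sum_i\sqrt{\lambda_i}\,|a_i|\Big)^2\leq\delta\sum_i\lambda_ia_i^2.
\end{align*}
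Adding the two estimates proves the lemma.
\end{proof}

\subsection{Colors and common neighbors}

Let $(X,d)$ be a metric space and $r$ a positive integer. The {\it color} of a pair of distinct points is
$$\chi(x,y):=\lfloor r\log_2d(x,y)\rfloor.$$
We call $y$ a {\it $c$-neighbor} of $x$ if $y\neq x$ and $\chi(x,y)=c$.
Two $c$-neighbors of a point are at distance less than $2\cdot2^{(c+1)/r}$. Hence
\begin{equation}\label{eq:triangle}
\chi(y,z)\leq c+r\qquad\mbox{whenever $y\neq z$ are $c$-neighbors of the same point.}
\end{equation}
The {\it density} of a color $c$ in a set $Y\subset X$ is the number of ordered pairs of color $c$ in $Y$,
divided by $|Y|^2$. We will use the inequalities
\begin{equation}\label{eq:convexity}
2^t\leq1+t,\qquad 4^t\leq1+3t,\qquad 2^{-t}\leq1-t/2\qquad(0\leq t\leq1),
\end{equation}
which hold by convexity. The next two lemmas are standard.
The first is the pigeonhole step behind \eqref{eq:BFM}, and the second is a form of dependent random choice \cite{FS}.

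\begin{lemma}\label{l:pigeonhole}
Let $Y\subset X$ and $|Y|\geq2$. There are a point $x\in Y$ and a color $c$ such that $x$ has at least
$|Y|/(4r)$ $c$-neighbors in $Y$.
\end{lemma}
\begin{proof}
Take two points of $Y$ at distance $\Delta:=\diam Y$. Every point of $Y$ is at distance at least $\Delta/2$
from one of them. So one of the two is at distance between $\Delta/2$ and $\Delta$ from at least half of $Y$.
These distances have at most $r+1\leq2r$ colors.
\end{proof}

\begin{lemma}\label{l:DRC}
Let a color $c$ have density at least $p$ in $Y$. Let $s,t$ be positive integers, and let $B>0$ satisfy $p^t\geq2e^{-B}$.
Call an ordered $s$-tuple {\rm poor} if it has fewer than $e^{-B}|Y|$ common $c$-neighbors in $Y$.
Then there is a set $U\subset Y$, consisting of $c$-neighbors of one point, such that $|U|\geq e^{-B}|Y|$
and $U$ contains at most $e^{-B(t-1)}|Y|^s$ poor $s$-tuples.
\end{lemma}
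\begin{proof}
Let $U$ be the set of common $c$-neighbors in $Y$ of $t$ independent uniform points of $Y$,
and let $Z$ be the number of poor $s$-tuples in $U$.
By Jensen's inequality, $\E|U|\geq p^t|Y|$. Also $\E Z\leq e^{-Bt}|Y|^s$. Hence for some outcome
$$\frac{|U|}{|Y|}-e^{B(t-1)}\frac{Z}{|Y|^s}\geq p^t-e^{-B}\geq e^{-B}.$$
Since $|U|\leq|Y|$, this gives both assertions.
\end{proof}

\section{The polynomial upper bound}
\label{s:poly}

We construct the subset block by block. The following lemma extracts one almost equilateral block,
at a cost proportional to its size, and leaves a set in which no larger color occurs.

\begin{lemma}\label{l:block}
Put $\Lambda:=(4r)^{32r}$. Let $m\geq1$ be an integer, and let $Y\subset X$ satisfy $|Y|\geq\Lambda^m$.
There are a color $c$ and disjoint sets $A,Y'\subset Y$ such that
\begin{itemize}
\item $1\leq|A|\leq m$ and $|Y'|\geq\Lambda^{-|A|}|Y|$;
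\item all pairs inside $A$, and all pairs between $A$ and $Y'$, have color $c$;
\item either $|A|=m$, or all pairs inside $Y'$ have color at most $c$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:pigeonhole} $32rm$ times. This gives sets $Y=Y_0\supset Y_1\supset\cdots$,
points $x_i\in Y_{i-1}$ and colors $c_i$ such that $Y_i$ consists of $c_i$-neighbors of $x_i$ and
$|Y_i|\geq(4r)^{-i}|Y|$. By \eqref{eq:triangle}, $c_j\leq c_i+r$ for $i<j$.

Let $M$ be the first of the numbers $1,2,4,\dots$ for which
$$M\geq8rm\qquad\mbox{or}\qquad c_{2M}\leq c_M-2r.$$
Then $M<16rm$. We claim that
$$c_M-r\leq c_i<c_M+3r\qquad\mbox{for } M/2<i\leq M.$$
The left inequality was noted above, and the right one is trivial for $M=1$.
For $M\geq2$, minimality of $M$ gives $c_{M/2}<c_M+2r$, and $c_i\leq c_{M/2}+r$.

Thus some color $c\geq c_M-r$ occurs for at least $M/(8r)$ of these indices.
Let $A$ consist of the corresponding points $x_i$, keeping only $m$ of them if there are more.
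Set $Y':=Y_{2M}$. In either case $M\leq16r|A|$, which gives the first assertion. The second holds by construction.
If $|A|<m$, then $M<8rm$, and so $c_{2M}\leq c_M-2r$.
By \eqref{eq:triangle}, every color in $Y'$ is then at most $c_{2M}+r\leq c_M-r\leq c$.
\end{proof}

\begin{prop}\label{p:poly}
For all $k\geq1$ and $\eps\in(0,1/2]$ we have $N(k,\eps)\leq(36k)^{288k^2}\lceil1/\eps\rceil^k$.
\end{prop}
\begin{proof}
Take $r:=9k$ and $w:=\lceil1/\eps\rceil$, and assume that $|X|\geq(\Lambda w)^k$.

Suppose that $m\geq1$ points remain to be chosen from a set $Y$ with $|Y|\geq(\Lambda w)^m$;
initially $m=k$ and $Y=X$. Let $c,A,Y'$ be given by Lemma~\ref{l:block}, and choose all points of $A$.
Divide the interval $I:=[2^{c/r},2^{(c+1)/r})$ into $w$ equal parts.
Classify the points $y\in Y'$ according to the parts which contain the distances $d(x,y)$, $x\in A$,
and let $Y''$ be the largest class. Then $|Y''|\geq(\Lambda w)^{m-|A|}$, and there are numbers $\rho(x)\in I$ with
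\begin{equation}\label{eq:fine}
\rho(x)\leq d(x,y)\leq(1+\eps)\rho(x),\qquad x\in A,\ y\in Y''.
\end{equation}
If $|A|<m$, repeat the procedure with $Y''$ in place of $Y$.

In the end we have $k$ points $x_1,\dots,x_k$, listed block after block.
Let $c_i$ be the color of the block containing $x_i$.
The last assertion of Lemma~\ref{l:block} gives $c_1\geq\dots\geq c_k$. For $i<j$, define
$$D(x_i,x_j):=\begin{cases}d(x_i,x_j)^2,&\mbox{if $x_i$ and $x_j$ lie in the same block},\\
\rho(x_i)^2,&\mbox{otherwise}.\end{cases}$$
By \eqref{eq:fine}, $\sqrt D\leq d\leq(1+\eps)\sqrt D$.

We apply Lemma~\ref{l:stability} with $A_i=\{x_i\}$, $Q=k$, $\delta=1$ and $\lambda_i=4^{c_i/r}$.
Put $\theta_i:=\rho(x_i)^2/\lambda_i-1$. For points in different blocks put $\theta_{ij}:=0$.
For points in the same block we have $\lambda_i=\lambda_j$, and we put
$\theta_{ij}:=(d(x_i,x_j)^2-\rho(x_i)^2)/\lambda_i$.
All these numbers have absolute value at most $4^{1/r}-1\leq3/r=1/(3k)$.
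So $D$ is of negative type, and the chosen set is $(1+\eps)$--Hilbertian.
\end{proof}

\section{The exponential upper bound}
\label{s:exp}

In this section we prove Theorem~C. Put $r:=\lceil1/\eps\rceil$.
If $k<\sqrt r$, Proposition~\ref{p:poly} already gives $\log N(k,\eps)\lesssim rk$.
We therefore assume that $r\leq k^2$, and fix a metric space $X$ with no $(1+\eps)$--Hilbertian subset of size $k$.
Our goal is to show that $\log|X|\lesssim rk$.

Here is the idea. One can pass from a set to the neighbors of one of its points only $O(rk)$ times.
Such a step costs $O(\log r)$ in the logarithm of the size, but only $O(1)$ if we know approximately which color is dense.
We keep a guess for that color. If the dense color is far above the guess, we apply Lemma~\ref{l:DRC}.
Either it supplies one of the sets $A_i$ for Lemma~\ref{l:stability}, which can happen only rarely,
or it shows that certain ultrametrics with lower colors are scarce.
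In the second case we raise the guess, and for some time there can be only few steps with a color far below it.

\subsection{Chains}

Define $D(x,y):=4^{\chi(x,y)/r}$ for $x\neq y$, and $D(x,x):=0$.
By \eqref{eq:convexity}, $\sqrt D\leq d\leq(1+\eps)\sqrt D$. Hence
\begin{equation}\label{eq:assumption}
\mbox{$D$ is not of negative type on any subset of $X$ of size at least $k$.}
\end{equation}

Write a color as $c=qr+a$ with $q\in\Z$ and $0\leq a<r$. We call $a$ its {\it position},
$q\bmod2$ its {\it parity}, and the pair formed by these two its {\it type}. There are $2r$ types.
If $c'=q'r+a'$ is another color, then
\begin{equation}\label{eq:types}
\mbox{$c'\leq c+r$ and $c,c'$ have the same parity}\quad\Longrightarrow\quad q'\leq q.
\end{equation}

A {\it chain} of a given type is a sequence of distinct points $x_1,\dots,x_s$ for which there are colors
$c_1,\dots,c_{s-1}$ of that type with $\chi(x_i,x_j)=c_i$ for all $i<j$.
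By \eqref{eq:triangle} and \eqref{eq:types}, these colors are non-increasing.
So $D$ is an ultrametric on every chain, and by \eqref{eq:assumption} every chain has fewer than $k$ points.

\subsection{A decreasing sequence of subsets}

Let $Q_0$ be a large universal integer, to be fixed at the end. Throughout the rest of this section,
the constants hidden in $\lesssim$ do not depend on $Q_0$. For $v\geq0$ put
$$Q_v:=2^vQ_0,\qquad W_v:=Q_v^8,\qquad L_v:=kQ_v^9,\qquad s_v:=\lceil k/Q_v\rceil.$$
Let $V$ be the least $v\geq0$ with $2W_v\geq r$. For $v<V$ we have $W_v<r\leq k^2$.
In particular, $Q_v\leq k^{1/4}$ and $2\leq s_v\leq2k/Q_v$.
Set $T:=Q_0rk$, and suppose for contradiction that
\begin{equation}\label{eq:large}
|X|\geq2e^{2T}.
\end{equation}

We define a random process. Its state consists of a set $Y\subset X$, a time $\tau$,
and, for each of the two parities, integer {\it thresholds} $\beta_0,\dots,\beta_V$.
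At the start $Y=X$, and the time and all thresholds are zero. The thresholds $\beta_V$ never change.
Each step has a {\it duration} $\sigma$. It increases $\tau$ by $\sigma$ and replaces $Y$ with a subset
of size at least $e^{-\sigma}|Y|$. All choices not declared random are made by a fixed rule.

\medskip
\noindent{\bf Shrinking.} If some subset of $Y$ has at least $|Y|/2$ points and diameter at most $\frac12\diam Y$,
replace $Y$ with this subset. The duration is $1$.
\medskip

Suppose that shrinking is impossible, and let $\Delta:=\diam Y$.
Every closed ball of radius $\Delta/4$ contains fewer than half of the points of $Y$.
So at least $|Y|^2/2$ ordered pairs have distance in $(\Delta/4,\Delta]$.
Their colors lie among $2r+1$ consecutive integers, among which each type occurs at most twice.
To a color of position $a$ assign the weight
\begin{equation}\label{eq:weight}
p:=\frac{1}{20\,(1+|a-\beta_0|)^2},
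\end{equation}
where $\beta_0$ is the threshold for the parity of that color.
The total weight of the $2r+1$ colors is at most $\frac{4}{20}\sum_{j\in\Z}(1+|j|)^{-2}<\frac12$.
Hence some color $c$ has density in $Y$ at least its weight $p$.
Fix such a color. Below, $a$ is its position and $\beta_0,\dots,\beta_V$ are the thresholds for its parity.
We perform one of the following two steps.

\medskip
\noindent{\bf Selection.} Suppose that $a\leq\beta_v+2W_v$ for all $v$.
At least $p|Y|/2$ points of $Y$ have at least $p|Y|/2$ $c$-neighbors in $Y$.
Select one of these points uniformly at random, and replace $Y$ with the set of its $c$-neighbors in $Y$.
The duration is $\log(2/p)$.

\medskip
\noindent{\bf Test of level $v$.} Otherwise, let $v$ be the largest index with $a>\beta_v+2W_v$; note that $v<V$.
Apply Lemma~\ref{l:DRC} with $s=s_v$, $t=kQ_v^4$ and $B=kQ_v^5$ to obtain a set $U$
(the hypothesis is checked below). Call a chain {\it low} if it has $s_v$ points, lies in $U$,
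and its type has the parity of $c$ and position less than $a-W_v$.
\begin{itemize}
\item If some low chain is not poor, the test {\it succeeds}. Record one such chain,
and replace $Y$ with the set of its common $c$-neighbors in $Y$.
\item If all low chains are poor, the test {\it fails}. Replace $Y$ with $U$,
and replace $\beta_u$ with $\max(\beta_u,a-W_v)$ for all $u\leq v$.
\end{itemize}
In both cases the duration is $kQ_v^5$.
\medskip

After each step, the thresholds may be lowered as follows. Let the step take the time from $\tau$ to $\tau'$.
If $(\tau,\tau']$ contains a multiple of $L_v$ for some $v<V$, take the largest such $v$ and,
for both parities, replace each of $\beta_0,\dots,\beta_v$ with $\beta_{v+1}$.
We call this a {\it reset of level $v$}. The process stops as soon as $\tau\geq T$.

\begin{lemma}\label{l:thresholds}
At the start of every step, at time $\tau$ say, all thresholds lie in $[0,r)$,
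and the following holds for each parity and each $v<V$.
\begin{itemize}
\item[(i)] $0\leq\beta_v-\beta_{v+1}\leq2W_{v+1}$. Consequently, $\beta_0-\beta_{v+1}\leq4W_{v+1}$.
\item[(ii)] If $\beta_v>\beta_{v+1}$, then $\beta_v=a'-W_v$, where $a'$ is the position in the most recent
failed test of level $v$ and of this parity. That test started after time $\tau-L_v$.
\end{itemize}
\end{lemma}
\begin{proof}
A failed test of level $v$ raises $\beta_v$ to $a-W_v<r$, and $a\leq\beta_{v+1}+2W_{v+1}$ by maximality of $v$.
For $u\neq v$, it keeps the difference $\beta_u-\beta_{u+1}$ non-negative and does not increase it.
A reset makes some of these differences zero and does not change the others. This proves (i).

Tests and resets of level less than $v$ change neither $\beta_v$ nor $\beta_{v+1}$.
A reset of level at least $v$ makes them equal. A failed test of level greater than $v$
keeps them equal if they were equal, and makes them equal if it changes $\beta_v$.
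Hence, if $\beta_v>\beta_{v+1}$, the value of $\beta_v$ was set by the most recent failed test of level $v$,
and no reset of level at least $v$ has occurred since that test started, at time $\tau_0$ say.
So $(\tau_0,\tau]$ contains no multiple of $L_v$, which proves (ii).
\end{proof}

In a test of level $v$ we have $\beta_{v+1}<a\leq\beta_{v+1}+2W_{v+1}$.
By (i), $|a-\beta_0|\leq4W_{v+1}$, and so $\log(2/p)\lesssim\log Q_v$.
Thus the hypothesis $p^t\geq2e^{-B}$ of Lemma~\ref{l:DRC} holds when $Q_0$ is large.
Further, we always have $2/p\leq40r^2$, so every duration lies between $1$ and $T$.
The process therefore makes at most $T$ steps and stops before time $2T$.
By \eqref{eq:large}, $|Y|\geq2$ throughout, and the process is well defined.

\begin{lemma}\label{l:outcome}
With positive probability, the following holds for every failed test. If the test has level $v$ and starts at time $\tau_0$,
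then none of its low chains consists of points selected, in this order, in later steps starting before time $\tau_0+L_v$.
\end{lemma}
\begin{proof}
Fix $v<V$, write $s=s_v$, and fix indices $j_0<j_1<\dots<j_s\leq T$.
Condition on the first $j_0$ steps. Assume that step $j_0$ is a failed test of level $v$,
which starts at time $\tau_0$ from a set $Y_0$.
All its low chains are poor, so there are at most $\exp(-k^2Q_v^9/2)|Y_0|^s$ of them.

In a later selection starting before time $\tau_0+L_v$, the current set has at least $e^{-L_v}|Y_0|$ points.
Given the past, any particular point is therefore selected with probability at most $40r^2e^{L_v}/|Y_0|$.
So the probability that steps $j_1,\dots,j_s$ are such selections and produce one of the low chains is at most
$$(40r^2)^s\exp\big(sL_v-k^2Q_v^9/2\big).$$
There are at most $T^{s+1}$ choices of indices.
Since $r\leq k^2$, $T\leq k^4$ and $s\leq k$, we have $\log\big(T^{s+1}(40r^2)^s\big)\lesssim k^2$.
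Also $sL_v\leq2k^2Q_v^8$. For large $Q_0$, the probability that the assertion is violated is thus at most
$\sum_{v\geq0}\exp(-k^2Q_v^9/4)<1$.
\end{proof}

From now on we fix an outcome with the property in Lemma~\ref{l:outcome}.

\subsection{The total duration}

\begin{lemma}\label{l:shrinking}
The total duration of the shrinking steps is $\lesssim rk$.
\end{lemma}
\begin{proof}
It suffices to show that there are fewer than $k\lceil\log_2(4/\eps)\rceil$ such steps.
Otherwise the process contains sets $Z_1\supset\dots\supset Z_{k+1}$ whose diameters satisfy
$0<\Delta_{i+1}\leq\eps\Delta_i/4$. Fix $z\in Z_{k+1}$. For $i\leq k$ choose $x_i\in Z_i$ with $d(x_i,z)\geq\Delta_i/2$,
and let $\rho_i$ be the distance from $x_i$ to $Z_{i+1}$.
Then $\Delta_i/4\leq\rho_i\leq\Delta_i$, so the $\rho_i$ decrease. For $i<j$ we have
$$\rho_i\leq d(x_i,x_j)\leq\rho_i+\Delta_{i+1}\leq(1+\eps)\rho_i.$$
The numbers $\rho_{\min(i,j)}^2$, $i\neq j$, define an ultrametric.
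Hence $\{x_1,\dots,x_k\}$ is $(1+\eps)$--Hilbertian, a contradiction.
\end{proof}

\begin{lemma}\label{l:success}
The total duration of the successful tests is $\lesssim rk$.
\end{lemma}
\begin{proof}
Fix $v<V$, and write $Q=Q_v$, $W=W_v$ and $h:=W/(18Q)$.
We claim that fewer than $Q$ successful tests of level $v$ can have the same parity
and positions in the same interval $[b,b+h)$.

Suppose that there are $Q$ of them. In chronological order, let $c_i=q_ir+a_i$ be their colors
and $A_i$ their recorded chains. For $i<j$, the set from which the $j$-th of these tests starts consists of
common $c_i$-neighbors of $A_i$. So the chains are disjoint, all pairs between $A_i$ and $A_j$ have color $c_i$,
and $c_j\leq c_i+r$ by \eqref{eq:triangle}. By \eqref{eq:types}, the numbers $\lambda_i:=4^{q_i+b/r}$ are non-increasing.

The chain $A_i$ consists of $c_i$-neighbors of one point and is low.
By \eqref{eq:triangle} and \eqref{eq:types}, all colors inside it are less than $c_i-W\leq q_ir+b-W/2$.
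Put $\delta:=W/(2r)$. By \eqref{eq:convexity}, $D$ is an ultrametric on $A_i$ bounded by
$2^{-W/r}\lambda_i\leq(1-\delta)\lambda_i$.
Between $A_i$ and $A_j$ with $i<j$, we have $D=(1+\theta_i)\lambda_i$, where
$$0\leq\theta_i=4^{(a_i-b)/r}-1\leq\frac{3h}{r}=\frac{\delta}{3Q}.$$
By Lemma~\ref{l:stability}, $D$ is of negative type on the union of the chains.
This union has $Qs_v\geq k$ points, contradicting \eqref{eq:assumption}. The claim follows.

So the number of successful tests of level $v$ is at most $2Q\lceil r/h\rceil\lesssim rQ^2/W$,
and their total duration is $\lesssim rkQ^7/W=rk/Q_v$. Summing over $v$ completes the proof.
\end{proof}

\begin{lemma}\label{l:failure}
The total duration of the failed tests and the selections is $\lesssim rk\log Q_0$.
\end{lemma}
\begin{proof}
Let $F_v$ be the number of failed tests of level $v$.
Each of them raises the threshold $\beta_v$ of its parity by more than $W_v$.
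This threshold stays in $[0,r)$. It decreases only at resets of level $u\geq v$,
and then by at most $4W_{u+1}$, by Lemma~\ref{l:thresholds}(i).
There are at most $2T/L_u$ resets of level $u$. Adding up over both parities, we get
\begin{equation}\label{eq:failures}
F_vW_v\leq2r+2\sum_{u\geq v}\frac{2T}{L_u}\cdot4W_{u+1}\lesssim r+\frac{T}{kQ_v}\lesssim r.
\end{equation}

The points selected in steps with colors of one type form a chain. So there are fewer than $2rk$ selections.
A selection with $a\geq\beta_0$ has $|a-\beta_0|\leq2W_0$, and by \eqref{eq:weight} its duration is $\lesssim\log Q_0$.
These selections contribute $\lesssim rk\log Q_0$.

For any other selection there is a unique $v<V$ with $\beta_{v+1}\leq a<\beta_v$.
By Lemma~\ref{l:thresholds}(i), its duration is $\lesssim\log Q_v$.
Charge it to the failed test of level $v$ described in Lemma~\ref{l:thresholds}(ii).

Now fix a failed test of level $v$, with position $a'$ and starting time $\tau_0$.
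All selections charged to it have its parity, start before time $\tau_0+L_v$, and have positions in
$$[a'-W_v-2W_{v+1},\ a'-W_v).$$
So they have at most $2W_{v+1}$ types. If $s_v$ of them had the same type,
the selected points would form a low chain of this test, which Lemma~\ref{l:outcome} excludes.
Hence the test and the selections charged to it have total duration
$$\lesssim kQ_v^5+W_{v+1}s_v\log Q_v\lesssim kW_v\,\frac{\log Q_v}{Q_v}.$$
By \eqref{eq:failures}, the sum over all failed tests is $\lesssim rk\sum_{v\geq0}Q_v^{-1}\log Q_v\lesssim rk$.
\end{proof}

By Lemmas~\ref{l:shrinking},~\ref{l:success} and~\ref{l:failure}, the final time is at most $Crk\log Q_0$,
where $C$ does not depend on $Q_0$. But the final time is at least $T=Q_0rk$.
For a sufficiently large universal $Q_0$ this is a contradiction.
So \eqref{eq:large} is false, that is, $|X|<2\exp(2Q_0rk)$. Theorem~C is proved.

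\section{The lower bound}
\label{s:lower}

Any $k$ points of $\R^{k-2}$ are affinely dependent, so their squared distances lie on the boundary of the cone
of functions of negative type. Subtracting a constant moves them outside the cone.
To keep the triangle inequality, we need a large set in which that inequality is never close to equality.
We take a Cantor set and add one coordinate for each of its scales, lifting every piece of that scale to a paraboloid.

\begin{lemma}\label{l:cantor}
Let $m,\ell$ be positive integers and let $0<\rho\leq1/6$.
There is a set $P\subset\R^{m+\ell}$ with $|P|\geq(6\rho)^{-m\ell}$ such that any two distinct points of $P$ are at distance
between $\rho^\ell$ and $\sqrt6$, and any three distinct points $x,y,z\in P$ satisfy
$$|x-y|+|y-z|-|x-z|\geq\frac{\rho^{\ell+2}}{324\,\ell}.$$
\end{lemma}
\begin{proof}
Let $A$ be a maximal $3\rho$-separated subset of the ball of radius $1/2$ about the origin in $\R^m$.
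Comparing volumes gives $|A|\geq(6\rho)^{-m}$. For a word $a=(a_0,\dots,a_{\ell-1})\in A^\ell$ and $0\leq i\leq\ell$, put
$$t_i(a):=\sum_{j=i}^{\ell-1}\rho^ja_j,\qquad\varphi_i(a):=\rho^{-i}|t_i(a)|^2.$$
Then $|t_i(a)|\leq\rho^i$ and $0\leq\varphi_i(a)\leq\rho^i$. Define
$$F(a):=\big(t_0(a),\varphi_0(a),\dots,\varphi_{\ell-1}(a)\big)\in\R^{m+\ell},\qquad P:=F(A^\ell).$$
Squared distances in $P$ are at most $4+\sum_i\rho^{2i}\leq6$.

Suppose that words $a$ and $b$ first differ at index $i$, and let $\sigma:=|t_0(a)-t_0(b)|$.
Then $\sigma\geq3\rho^{i+1}-2\rho^{i+1}=\rho^{i+1}$.
For $j\leq i$ we have $t_j(a)-t_j(b)=t_0(a)-t_0(b)$, whence $|\varphi_j(a)-\varphi_j(b)|\leq2\sigma$.
For $j>i$ we have $|\varphi_j(a)-\varphi_j(b)|\leq\rho^j\leq\sigma$. Thus
\begin{equation}\label{eq:bilip}
\rho^{i+1}\leq\sigma\leq|F(a)-F(b)|\leq3\sqrt\ell\,\sigma.
\end{equation}
In particular, $F$ is injective and $P$ is $\rho^\ell$-separated.

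Now let $x=F(a)$, $y=F(b)$ and $z=F(a')$ be distinct, and let $i$ be the first index at which the three words do not all agree.
Exchanging $x$ and $z$ if necessary, we may assume that $a_i\neq b_i$. Consider the linear functional
$$\psi(\xi,\eta_0,\dots,\eta_{\ell-1}):=\eta_i-2\rho^{-i}\langle t_i(b),\xi\rangle$$
on $\R^m\times\R^\ell$. Its norm is at most $3$. Since the three words agree before index $i$,
$$\psi(F(w)-F(b))=\rho^{-i}|t_0(w)-t_0(b)|^2\geq0\qquad\mbox{for }w\in\{a,a'\}.$$
Let $e$ and $e'$ be the unit vectors in the directions of $x-y$ and $z-y$.
Then $\psi(e')\geq0$, and \eqref{eq:bilip} gives $\psi(e)\geq\rho/(3\sqrt\ell)$.
Hence $|e+e'|\geq\rho/(9\sqrt\ell)$, and
$$|x-y|+|y-z|-|x-z|=\frac{|x-y|\,|y-z|\,|e+e'|^2}{|x-y|+|y-z|+|x-z|}
\geq\frac{\rho^\ell}{4}\,|e+e'|^2\geq\frac{\rho^{\ell+2}}{324\,\ell}.\qedhere$$
\end{proof}

\begin{prop}\label{p:lower}
Let $k=m+\ell+2$ with positive integers $m,\ell$, and let $\eps\in(0,1/2]$. Then
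$$N(k,\eps)\geq6^{-m\ell}\,\big(12000\,k^2\eps\big)^{-\frac{m\ell}{2\ell+2}}.$$
\end{prop}
\begin{proof}
Define $\rho>0$ by $\rho^{2\ell+2}=12000\,k^2\eps$. We have to show that $N(k,\eps)\geq(6\rho)^{-m\ell}$,
and we may assume that $\rho\leq1/6$. Let $P$ be the set from Lemma~\ref{l:cantor}, and put
$$\eta:=\frac{\rho^{2\ell+2}}{648\,\ell},\qquad d(x,y):=\sqrt{|x-y|^2-\eta}\quad\mbox{for distinct }x,y\in P.$$
Then $0<|x-y|-\eta\rho^{-\ell}\leq d(x,y)\leq|x-y|$.
Since $2\eta\rho^{-\ell}=\rho^{\ell+2}/(324\,\ell)$, the lemma shows that $d$ is a metric.

Let $S\subset P$ have $k$ points. They are affinely dependent, so there is a unit vector $u\in\R^S$
with $\sum_xu_x=0$ and $\sum_xu_xx=0$. Then $\sum_{x,y}u_xu_y|x-y|^2=0$, and therefore
$$\sum_{x,y\in S}u_xu_y\,d(x,y)^2=-\eta\sum_{x\neq y}u_xu_y=\eta.$$
Suppose that $(S,d)$ is $(1+\eps)$--Hilbertian, with embedding $f$.
Then $\|f(x)-f(y)\|^2$ differs from $d(x,y)^2$ by at most $3\eps\,d(x,y)^2\leq18\eps$.
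By Theorem~\ref{t:schoenberg},
$$0\geq\sum_{x,y\in S}u_xu_y\|f(x)-f(y)\|^2\geq\eta-18\eps\Big(\sum_{x\in S}|u_x|\Big)^2\geq\eta-18k\eps.$$
But $\eta>18k\eps$ by the choice of $\rho$. So $(P,d)$ has no $(1+\eps)$--Hilbertian subset of size $k$,
and $N(k,\eps)>|P|$.
\end{proof}

For $k\geq4$, apply Proposition~\ref{p:lower} with $\ell=1$ and with $\ell=\lceil\sqrt k\,\rceil-1$.
In both cases $m=k-\ell-2\geq1$ and $m\ell\leq k^{3/2}$. The exponent is
$$\frac{m\ell}{2\ell+2}=\frac12\Big(k-(\ell+1)-\frac{k-1}{\ell+1}\Big)\leq\frac k2.$$
It equals $(k-3)/4$ in the first case, and is at least $(k-1)/2-\sqrt k$ in the second.
This gives the lower bound in Theorem~A. The upper bound is Proposition~\ref{p:poly}.

\section{Proof of Corollary~B}
\label{s:corB}

Put $E:=\log(1/\eps)$ and $\kappa:=(\log n)/E$. Recall that $R(n,\eps)\geq k$ if and only if $N(k,\eps)\leq n$.
Theorem~A says that
\begin{equation}\label{eq:logform}
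\alpha_kE-Ck^{3/2}\leq\log N(k,\eps)\leq kE+Ck^2\log k,\qquad k\geq4.
\end{equation}

In the range of the first assertion, $1\leq\kappa\leq\sqrt{\log n/\log\log n}$.
For $4\leq k\leq\kappa$ we have $k\log k\leq\sqrt{\log n\log\log n}\leq E$, and so $\log N(k,\eps)\leq(C+1)kE$.
Together with the trivial bound $R(n,\eps)\geq3$, this gives $R(n,\eps)\gtrsim\kappa$.
In the other direction, let $k:=\lceil15\kappa\rceil$. Then $\alpha_k\geq k/5$, and $C\sqrt k\leq E/10$ for large $n$.
By \eqref{eq:logform}, $\log N(k,\eps)\geq kE/10>\log n$. Hence $R(n,\eps)<k\lesssim\kappa$.

Under the assumptions of the second assertion, $\kappa\to\infty$ and $\kappa\log\kappa=o(E)$.
So \eqref{eq:logform} gives, uniformly for $\kappa/2\leq k\leq3\kappa$,
$$\Big(\frac12-o(1)\Big)kE\leq\log N(k,\eps)\leq(1+o(1))\,kE.$$
Since $\log n=\kappa E$, it follows that $(1-o(1))\kappa\leq R(n,\eps)\leq(2+o(1))\kappa$.

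\end{document}
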